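\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\Db}{\mathrm D^{\mathrm b}}

\title{Exceptional collections in families of Fano threefolds}
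\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ext groups of an exceptional collection have constant dimension in a smooth family of complex Fano threefolds, provided that no fibre is a double quadric. This includes every member of 104 of the 105 deformation families. We also prove that full exceptional collections on Fano threefolds have unique limits, and that the same holds for exceptional vector bundles away from double quadrics. Both results come from a theorem on spherical objects in families of K3 surfaces with constant Picard group.
\end{abstract}

\maketitle

\section{Introduction}

An exceptional collection on a smooth projective variety extends uniquely to every small deformation. Its behaviour under specialization is less regular. The Ext groups between its members can jump, and different collections on a special fibre can have the same deformation. In this paper, we rule out the first phenomenon for Fano threefolds other than double quadrics, and the second for two classes of collections.

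\subsection{Background and motivations}

Belmans, Okawa and Ricolfi \cite{BOR} showed that the semiorthogonal decompositions of the fibres of a smooth proper family form an algebraic space, \'etale over the base. This space need not be separated. The basic example is the degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface $\mathbb F_2$; see also \cite{OU}. If $C\subset\mathbb F_2$ is the negative section, then $(\OO,\OO(C))$ is an exceptional pair with $\Hom\simeq\Ext^1\simeq\C$. On the general fibre its members are completely orthogonal. A mutation therefore produces a new exceptional object on the special fibre, while on the general fibre it only transposes the pair.

Such jumps do not occur on del Pezzo surfaces. By Kuleshov and Orlov \cite{KO}, an exceptional pair on a del Pezzo surface has at most one nonzero Ext group, whose dimension is then fixed by the Euler characteristic. In dimension three, Nordskova and Van den Bergh proved that mutations act transitively on full exceptional collections when the Picard number is one; see the introduction of \cite{Nor}. A general Fano threefold has no comparable structure theory. Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder ask in \cite[Problem~26]{Problems} whether the moduli space of semiorthogonal decompositions is separated for every smooth family of Fano threefolds.

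\subsection{Main results}

We work over $\C$. A \emph{family of Fano threefolds} is a smooth projective morphism $\cX\to B$ whose fibres are Fano threefolds, where $B$ is connected and of finite type. Points of $B$ are closed points. A \emph{relative exceptional collection} is a sequence of perfect complexes on $\cX$ whose derived restriction to every fibre is an exceptional collection.

A \emph{double quadric} is a double cover of a smooth quadric threefold, branched along a smooth quartic section. Double quadrics occur only in the deformation family of quartic threefolds.

Our first result concerns the Ext groups. The objects are arbitrary complexes, and the collection need not be full.

\begin{theorem}\label{thm:ext}
Let $\cX\to B$ be a family of Fano threefolds in which no fibre is a double quadric, and let $(E_1,\ldots,E_m)$ be a relative exceptional collection. For all $i,j,q$, the function
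\[
b\longmapsto\dim\Ext^q(E_{i,b},E_{j,b})
\]
is constant on $B$.
\end{theorem}

In particular, a relative exceptional collection which is strong on one fibre is strong on all of them.

Our second result concerns uniqueness of limits.

\begin{theorem}\label{thm:limits}
Let $\cX\to B$ be a family of Fano threefolds. Let $(E_1,\ldots,E_m)$ and $(E'_1,\ldots,E'_m)$ be relative exceptional collections which are isomorphic on one fibre. Assume one of the following:
\begin{enumerate}
\item the collection $(E_1,\ldots,E_m)$ is full on every fibre;
\item the $E_i$ are vector bundles, and no fibre is a double quadric.
\end{enumerate}
Then the two collections are isomorphic on every fibre.
\end{theorem}

No further condition is imposed on the $E'_i$. Part (1) answers \cite[Problem~26]{Problems} positively on the locus of full exceptional collections, for all Fano threefolds. Part (2) applies to the collections of vector bundles that define Kuznetsov components. We do not settle that problem for decompositions with arbitrary components, and we make no claim about the existence of limits.

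Both theorems rest on a statement about K3 surfaces. Put $R=\C[[t]]$ and $K=\C((t))$. The subscripts $0$ and $K$ denote derived restriction to the special and generic fibres.

\begin{theorem}\label{thm:k3}
Let $\cY\to\Spec R$ be a smooth projective family of K3 surfaces such that $\Pic(\cY)\to\Pic(\cY_0)$ is surjective. Let $S,F\in\Perf(\cY)$, and suppose that $S_0$ and $F_0$ are spherical. Then:
\begin{enumerate}
\item the cohomology sheaves of $S$ are flat over $R$;
\item every $\Ext^q(S,F)$ is a free $R$-module;
\item if $S_K\simeq F_K$, then $S\simeq F$.
\end{enumerate}
\end{theorem}

\subsection{Strategy of proof}

Restriction to a smooth anticanonical divisor takes exceptional objects to spherical objects, and it preserves the Ext groups of an exceptional pair. This is a classical device for Fano threefolds; see for example \cite{Pol}. We choose the divisor so that all of its line bundles deform with the threefold. A monodromy argument shows that this is possible for every Fano threefold other than a double quadric.

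On the K3 surface, Mukai's lemma \cite{Muk,HMS} breaks a rigid complex into stable spherical sheaves. These sheaves deform because their determinants do, and Serre duality shows that the extensions between them deform as well. This proves that cohomology sheaves are flat.

To pass from cohomology sheaves to Ext groups, we apply high powers of the spherical twist $T_S$ to $F$. In a long range of degrees, each cohomology sheaf of $T_S^nF$ is a direct sum of $\dim\Ext^*(S,F)$ copies of one nonzero sheaf, which depends only on $S$. Flatness then forces the number of copies to be the same on both fibres. The analysis of modules over $\RHom(S,S)$ used here is in the spirit of Keating's work on iterated Dehn twists \cite{Kea}.

For Theorem~\ref{thm:limits}, we first show that a second limit of a vector bundle agrees with it outside a finite set. A modification at a point can be moved, which contradicts rigidity. Two limits of a full collection then differ by an autoequivalence fixing all powers of the canonical bundle, and this autoequivalence is the identity.

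\subsection*{Contents}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:k3} proves Theorem~\ref{thm:k3}. Section~\ref{sec:nl} treats the Picard groups of anticanonical divisors. Section~\ref{sec:fano} proves Theorems~\ref{thm:ext} and~\ref{thm:limits}.

\section{Preliminaries}\label{sec:prelim}

In this section, we record two elementary lemmas and state the results on spherical twists and anticanonical systems that we use. All restrictions and tensor products are derived. We write $\cH^i(F)$ for the cohomology sheaves of a complex $F$, and we call $F$ \emph{rigid} if $\Ext^1(F,F)=0$.

\subsection{Lifting morphisms}

\begin{lemma}\label{lem:lift}
Let $E,F$ be perfect complexes on a smooth projective scheme over a discrete valuation ring with residue field $\C$.
\begin{enumerate}
\item If $\Ext^{q+1}(E_0,F_0)=0$, then $\Ext^q(E,F)\to\Ext^q(E_0,F_0)$ is surjective.
\item If $E_0\simeq F_0$ is rigid, then $E\simeq F$.
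\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a uniformizer. For every $q$, base change gives an exact sequence
\[
0\to\Ext^q(E,F)/t\to\Ext^q(E_0,F_0)\to\ker\bigl(t\mid\Ext^{q+1}(E,F)\bigr)\to0.
\]
In (1), the sequence in degree $q+1$ and Nakayama's lemma give $\Ext^{q+1}(E,F)=0$. The sequence in degree $q$ then gives the claim. In (2), lift an isomorphism $E_0\to F_0$ using (1). The support of the cone of the lift is closed and misses the special fibre, so it is empty by properness.
\end{proof}

\subsection{Rigid and spherical objects}

Let $Y$ be a projective K3 surface over a field $k$. Serre duality reads $\Ext^q(E,F)\simeq\Ext^{2-q}(F,E)^\vee$. We need the following form of Mukai's lemma \cite{Muk,HMS}.

\begin{lemma}\label{lem:mukai}
Let $A\xrightarrow{a}F\to A'\xrightarrow{\delta}A[1]$ be an exact triangle in $\Db(Y)$ with $\Hom(A,A')=0$. If $F$ is rigid, then so are $A$ and $A'$.
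\end{lemma}

\begin{proof}
Let $f\colon A\to A[1]$. The composite $f\circ\delta[-1]$ lies in $\Ext^2(A',A)=\Hom(A,A')^\vee=0$. Hence $a[1]\circ f$ factors through a morphism $F\to F[1]$, and so vanishes. It follows that $f$ factors through a morphism $A\to A'$, so $f=0$. The argument for $A'$ is dual.
\end{proof}

An object $S\in\Db(Y)$ is \emph{spherical} if $\RHom(S,S)\simeq k\oplus k[-2]$. Its twist is defined by the triangle
\begin{equation}\label{eq:twist}
\RHom(S,F)\otimes S\longrightarrow F\longrightarrow T_SF.
\end{equation}
By \cite{ST}, the functor $T_S$ is an autoequivalence and $T_SS\simeq S[-1]$. The same triangle defines $T_SF$ in a family over $R$, compatibly with restriction to the fibres.

\subsection{Anticanonical systems}

Let $V_1\subset\PP(1,1,1,2,3)$ denote a smooth sextic hypersurface, and let $H$ be the ample generator of its Picard group. The following results of Iskovskikh and Shokurov can be found in \cite[Chapter~2]{IP}.

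\begin{theorem}\label{thm:isk}
Let $X$ be a smooth Fano threefold. A general member of $|-K_X|$ is a smooth K3 surface, and one of the following holds.
\begin{enumerate}
\item The divisor $-K_X$ is very ample.
\item The system $|-K_X|$ is free and defines a double cover $X\to W$. Here $W$ is $\PP^3$, a smooth quadric, a smooth rational normal scroll, or the cone over the Veronese surface. In the second case $X$ is a double quadric. In the last case $X=V_1$, and the branch locus is the disjoint union of the vertex and a smooth surface.
\item The system $|-K_X|$ has base points. Then $X$ is the blow-up of $V_1$ along a smooth intersection of two members of $|H|$, or the product of $\PP^1$ and a del Pezzo surface of degree one.
\end{enumerate}
\end{theorem}

\section{Spherical objects in families of K3 surfaces}\label{sec:k3}

In this section, we prove Theorem~\ref{thm:k3}. We first treat cohomology sheaves of rigid complexes, and then compute the cohomology sheaves of iterated twists. Let $\cY$ be as in the theorem.

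\subsection{Flatness of cohomology sheaves}

\begin{proposition}\label{prop:flat}
Let $F\in\Perf(\cY)$, and suppose that $F_0$ is rigid. Then every $\cH^i(F)$ is flat over $R$. In particular, $\cH^i(F_0)$ and $\cH^i(F_K)$ have the same Hilbert polynomial.
\end{proposition}

\begin{proof}
Call an object of $\Db(\cY_0)$ \emph{good} if it has a lift to $\Perf(\cY)$ with flat cohomology sheaves. The cohomology sheaves of such a lift commute with restriction to the fibres. By Lemma~\ref{lem:lift}(2), it suffices to prove that every rigid object $G$ is good.

Consider a triangle
\[
A\longrightarrow G\longrightarrow A'\xrightarrow{\ \delta\ }A[1],\qquad\Hom(A,A')=0,
\]
which is either a truncation triangle for the standard $t$-structure or a short exact sequence of sheaves. By Lemma~\ref{lem:mukai}, both $A$ and $A'$ are rigid. Suppose that they are good. Since $\Ext^2(A',A)=0$, Lemma~\ref{lem:lift}(1) extends $\delta$ to their lifts. The shifted cone of the extension is a lift of $G$. In the first case, each of its cohomology sheaves is a cohomology sheaf of one of the two lifts. In the second case, it is an extension of two flat sheaves. Thus $G$ is good.

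Apply this to the truncations, then to the torsion filtration, and then to the Harder--Narasimhan filtration. We may assume that $G$ is a nonzero pure Gieseker semistable sheaf. The semistable sheaves with its reduced Hilbert polynomial form an abelian category of finite length. Choose a simple subobject $S\subset G$, and let $A\subset G$ be the largest subobject whose composition factors are all isomorphic to $S$. Then $\Hom(A,G/A)=0$. By induction on the length, we may assume that $G=A$.

If $G$ has length $r$, then rigidity and Serre duality give
\[
r^2\bigl(2-\dim\Ext^1(S,S)\bigr)=\chi(G,G)=2\dim\Hom(G,G)>0.
\]
The Mukai pairing is even, so $\Ext^1(S,S)=0$ and $G\simeq S^{\oplus r}$.

It remains to lift $S$. The obstruction to extending a lift from $R/t^n$ to $R/t^{n+1}$ lies in $\Ext^2(S,S)$, and its trace in $H^2(\OO_{\cY_0})$ is the obstruction to extending the determinant \cite{HT}. The trace map is dual to $\C\to\Hom(S,S)$, so it is an isomorphism. Lifts of line bundles are unique because $H^1(\OO_{\cY_0})=0$, and $\det S$ extends to $\cY$ by hypothesis. Hence all obstructions vanish. Grothendieck's existence theorem gives an $R$-flat coherent sheaf lifting $S$.
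\end{proof}

\subsection{Iterated spherical twists}

In this subsection, $S$ is a spherical object on a projective K3 surface $Y$ over a field $k$. Put
\[
h(S,F)=\sum_q\dim_k\Ext^q(S,F).
\]

The dg algebra $\RHom(S,S)$ is formal for degree reasons, so we identify it with $\Lambda=k[\epsilon]/\epsilon^2$, where $\deg\epsilon=2$. Since $S$ is compact, the functor
\[
G=-\otimes_\Lambda S\colon\mathrm D(\Lambda)\longrightarrow\mathrm D_{\mathrm{qc}}(Y)
\]
is an equivalence onto the localizing subcategory generated by $S$. Its right adjoint is $\RHom(S,-)$; see \cite{Kel}.

\begin{lemma}\label{lem:module}
Let $F$ be a spherical object which is not a shift of $S$. Then the $\Lambda$-module $M=\RHom(S,F)$ is a direct sum of $h(S,F)$ shifts of $k$.
\end{lemma}

\begin{proof}
On a minimal $A_\infty$-model of $M$, the operation $m_r(-,\epsilon,\ldots,\epsilon)$ raises degrees by $r\geq2$. The filtration by degree therefore shows that $M\in\thick(k)$.

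The module $k$ has a semifree resolution with one generator in each degree $0,1,2,\ldots$, and $\Ext^*_\Lambda(k,k)=k[u]$ with $\deg u=-1$. This algebra is free on one generator, so $\RHom_\Lambda(k,k)$ is formal. We obtain an equivalence
\[
\RHom_\Lambda(k,-)\colon\thick(k)\xrightarrow{\ \sim\ }\Perf(k[u]).
\]
It takes $k$ to $k[u]$ and takes $\Lambda$ to a shift of $k[u]/u$. Since $k[u]$ is a graded principal ideal domain, every perfect dg module over it is a direct sum of shifts of $k[u]$ and of modules $k[u]/u^r$. Consequently
\[
M\simeq M'\oplus N,
\]
where $M'$ is a direct sum of shifts of $k$ and $N$ is perfect over $\Lambda$.

Suppose that $N\neq0$, and set $P=G(N)\in\Db(Y)$. The inclusion $N\to M$ corresponds to a morphism $a\colon P\to F$. Composition with $a$ is the map
\[
\Ext^2(P,P)=\Ext^2_\Lambda(N,N)\longrightarrow\Ext^2_\Lambda(N,M)=\Ext^2(P,F),
\]
which is injective. By Serre duality, the map $\Hom(F,P)\to\Hom(P,P)$ is surjective. Thus $P$ is a direct summand of $F$, and $F\simeq P$ because $F$ is indecomposable.

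It follows that $N$ corresponds to a shift of a single module $k[u]/u^r$. If $r\geq2$, multiplication by $u$ gives $\Ext^{-1}(F,F)\neq0$. Hence $r=1$ and $F$ is a shift of $S$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:growth}
There is a nonzero coherent sheaf $Q_S$ on $Y$ with the following property. Let $F$ be a spherical object which is not a shift of $S$. For every sufficiently large $i$, and every $n$ sufficiently large in terms of $i$,
\[
\cH^i(T_S^nF)\simeq Q_S^{\oplus h(S,F)}.
\]
\end{lemma}

\begin{proof}
Set $\Pi=G(k)$. The semifree resolution of $k$ expresses $\Pi$ as a homotopy colimit of iterated extensions of $S,S[-1],S[-2],\ldots$. Hence $\Pi$ is bounded below and has coherent cohomology sheaves. The triangle $k[-2]\to\Lambda\to k$ gives a triangle
\[
S\longrightarrow\Pi\longrightarrow\Pi[-1].
\]
So the sheaves $\cH^i(\Pi)$ with $i\gg0$ are all isomorphic to one sheaf $Q_S$. If $Q_S=0$, then $\Pi\in\Db(Y)$. This is impossible, because $\Ext^*(\Pi,\Pi)=k[u]$ is infinite-dimensional.

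Let $F_\infty$ be the homotopy colimit of the maps $F\to T_SF\to T_S^2F\to\cdots$ from \eqref{eq:twist}. We have
\[
\RHom(S,T_S^nF)\simeq\RHom(S[n],F)=\RHom(S,F)[-n].
\]
This has two consequences. First, the cone of $T_S^nF\to T_S^{n+1}F$ lies in degrees at least $n-c$, for a constant $c$. Thus
\[
\cH^i(T_S^nF)\simeq\cH^i(F_\infty)\qquad\text{for }n\gg i.
\]
Second, $\RHom(S,F_\infty)=0$. The fibre of $F\to F_\infty$ lies in the localizing subcategory generated by $S$, so it is $G(\RHom(S,F))$. By Lemma~\ref{lem:module}, it is a direct sum of $h(S,F)$ shifts of $\Pi$. Since $F$ is bounded, $\cH^i(F_\infty)\simeq Q_S^{\oplus h(S,F)}$ for $i\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
Part (1) follows from Proposition~\ref{prop:flat}.

The special fibre of $\RHom(S,S)$ lies in degrees $0$ and $2$, so $\RHom(S,S)\simeq R\oplus R[-2]$. In particular $S_K$ is spherical, and likewise $F_K$. If $F_0$ is a shift of $S_0$, then $F$ is the same shift of $S$ by Lemma~\ref{lem:lift}(2), and parts (2) and (3) are clear. Assume from now on that $F_0$ is not a shift of $S_0$.

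Fix a relatively ample line bundle $\OO(1)$. Let $p_0$ and $p_K$ be the Hilbert polynomials of $Q_{S_0}$ and $Q_{S_K}$. Both are nonzero. Put
\[
h_0=h(S_0,F_0),\qquad h_K=h(S_K,F_K).
\]
Then $h_0\geq h_K$, with equality if and only if every $\Ext^q(S,F)$ is free. Each $T_S^nF$ has a spherical special fibre, so Proposition~\ref{prop:flat} applies to it.

Suppose that $F_K$ is a shift of $S_K$. Then $T_{S_K}^nF_K\simeq F_K[-n]$ has no cohomology in degree $i$ when $n\gg i$. Proposition~\ref{prop:flat} and Lemma~\ref{lem:growth} give $h_0p_0=0$. This contradicts $h_0\geq h_K=2$. Hence $F_K$ is not a shift of $S_K$, which completes the proof of (3).

Lemma~\ref{lem:growth} now applies on both fibres, and Proposition~\ref{prop:flat} gives
\begin{equation}\label{eq:count}
h_0\,p_0=h_K\,p_K.
\end{equation}
The polynomials $p_0$ and $p_K$ do not depend on $F$, so we may compare them using the spherical object $\OO(l)$ with $l\gg0$. It is not a shift of $S$ on either fibre. By Serre vanishing,
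\[
\Ext^q(S,\OO(l))=H^0\bigl(\cY,\cH^q(S^\vee)(l)\bigr).
\]
These modules are not all zero, and they are free by part (1) applied to $S^\vee$. Hence \eqref{eq:count} for $\OO(l)$ gives $p_0=p_K$. Returning to $F$, we conclude that $h_0=h_K$. This proves (2).
\end{proof}

\section{Picard groups of anticanonical divisors}\label{sec:nl}

In this section, we find the K3 surfaces to which Theorem~\ref{thm:k3} will be applied. For very ample $-K_X$, the following statement is the classical Noether--Lefschetz theorem. We extend the usual monodromy argument to the remaining cases.

\begin{proposition}\label{prop:nl}
Let $X$ be a smooth Fano threefold which is not a double quadric. For a very general $Y\in|-K_X|$, the restriction map $\Pic(X)_\Q\to\Pic(Y)_\Q$ is surjective.
\end{proposition}

Since $Y$ is very general, the monodromy of the linear system preserves the primitive sublattice $\NS(Y)\subset H^2(Y,\Z)$. It also fixes the ample class $-K_X|_Y$.

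\begin{lemma}\label{lem:monodromy}
Let $\gamma$ be the local monodromy of a one-parameter degeneration in this family. Suppose that the degenerate surface has exactly one singular point, of type $A_1$ or $A_2$, or that the degeneration is semistable. Then $\gamma$ acts trivially on $\NS(Y)$.
\end{lemma}

\begin{proof}
By the Hodge index theorem, $\gamma$ has finite order on $\NS(Y)$. In the semistable case it is also unipotent, so it acts trivially.

In the other case, $\gamma$ belongs to the Weyl group of the vanishing lattice. This is a root lattice of type $A_1$ or $A_2$, orthogonal to $-K_X|_Y$. If $\gamma\neq1$, then it is a reflection or a rotation of order three. In both cases, $(\gamma-1)H^2(Y,\Q)$ is an irreducible $\Q[\gamma]$-module and contains a root $\delta$. If $\gamma$ acted nontrivially on $\NS(Y)$, this module would equal $(\gamma-1)\NS(Y)_\Q$, so $\delta\in\NS(Y)$. Since $\delta^2=-2$, Riemann--Roch shows that $\delta$ or $-\delta$ is effective. This is impossible for a nonzero class orthogonal to an ample class.
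\end{proof}

We use two standard facts about dual varieties in characteristic zero. Distinct irreducible varieties have distinct duals. If the dual of $D$ is a hypersurface, then a general tangent hyperplane is tangent to $D$ at a single general point, and the tangency is nondegenerate.

\begin{proof}[Proof of Proposition~\ref{prop:nl}]
Suppose first that $|-K_X|$ is free. The universal divisor is then a projective bundle over $X$. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del}, every monodromy invariant class in $H^2(Y,\Q)$ comes from $H^2(X,\Q)=\Pic(X)_\Q$. It therefore suffices to show that the monodromy acts trivially on $\NS(Y)$. The monodromy group is generated by meridians around the divisorial components of the discriminant.

If $-K_X$ is very ample, the discriminant is the dual variety of $X$. When it is a divisor, its general member has one node, and Lemma~\ref{lem:monodromy} applies.

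Next, let $X\to W$ be a double cover as in Theorem~\ref{thm:isk}(2), with $W$ equal to $\PP^3$ or a scroll. Let $D$ be the branch divisor, which is smooth. The preimage of a hyperplane section is singular only if the hyperplane is tangent to $W$ or to $D$. The dual of $\PP^3$ is empty. A hyperplane tangent to a three-dimensional scroll is tangent along a line, so the dual of the scroll is not a divisor. Thus every divisorial component of the discriminant is the dual of a component of $D$. Its general member is a double cover of a smooth surface branched along a curve with one node. It has one singular point, of type $A_1$, and Lemma~\ref{lem:monodromy} applies.

If $W$ is the Veronese cone, we use only the hyperplanes that avoid the vertex. They form an affine space, and none of them is tangent to $W$. In this affine space the discriminant is contained in the dual of the branch surface, and its meridians generate the fundamental group of the complement. The preceding argument applies again.

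It remains to treat Theorem~\ref{thm:isk}(3). In both cases the base locus is a smooth rational curve $Z$. On the blow-up $\widetilde X$ of $Z$, the anticanonical system defines a Weierstrass elliptic fibration
\[
\varphi\colon\widetilde X\longrightarrow W.
\]
For the blow-up of $V_1$, the surface $W$ is the cubic scroll $\mathbb F_1\subset\PP^4$. For the product, it is $\PP^1\times\PP^1$, embedded by $\OO(2,1)$. A general anticanonical divisor is isomorphic to $\varphi^{-1}(\Gamma)$ for a hyperplane section $\Gamma\simeq\PP^1$ of $W$. We work with the family of these preimages.

Let $\Delta\subset W$ be the discriminant curve of $\varphi$. Each singular fibre has one singular point, at which its Zariski tangent space has dimension two. Hence $d\varphi$ has rank one there. Over a general point of a component of $\Delta$, the image of $d\varphi$ is the tangent line to that component. Passing through a given point with a given tangent direction is a condition of codimension two on $\Gamma$. Therefore a divisorial component of the discriminant of our family is either the dual of $W$ or the dual of a component of $\Delta$.

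In the first case, the general $\Gamma$ is a union of two smooth curves meeting transversally at one point, over which $\varphi$ is smooth. The degeneration is semistable. In the second case, $\Gamma$ is simply tangent to $\Delta$ at one general point. Since $\widetilde X$ is smooth, the Kodaira type along a transverse arc is $\mathrm I_1$ or $\mathrm{II}$. Along $\Gamma$ it becomes $\mathrm I_2$ or $\mathrm{IV}$, so $\varphi^{-1}(\Gamma)$ has one singular point, of type $A_1$ or $A_2$. By Lemma~\ref{lem:monodromy} and the global invariant cycle theorem, $\NS(Y)_\Q$ is spanned by the image of $\Pic(X)$ and the class of $Z$.

Finally, $-K_X|_Y-Z$ is a multiple of the class of a fibre of $Y\to\Gamma$. The del Pezzo fibration $X\to\PP^1$ factors rationally through $W$, so the class of its fibre restricts to a positive multiple of that same class. Hence $Z$ also lies in the image of $\Pic(X)_\Q$.
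\end{proof}

\section{Exceptional collections on Fano threefolds}\label{sec:fano}

In this section, we deduce Theorems~\ref{thm:ext} and~\ref{thm:limits}. Except in the proofs of those two theorems, $\cX$ is smooth and projective over $R=\C[[t]]$, and $X=\cX_0$ is a Fano threefold which is not a double quadric. We put $\OO(n)=\omega_{\cX/R}^{-n}$.

An object or a collection on $\cX$ is called exceptional if its special fibre is. By Nakayama's lemma, an exceptional collection satisfies $\RHom(E_i,E_i)\simeq R$ and $\RHom(E_j,E_i)=0$ for $j>i$.

\subsection{Constancy of Ext groups}

\begin{lemma}\label{lem:restrict}
There is a relative anticanonical divisor $\cY\subset\cX$ satisfying the hypotheses of Theorem~\ref{thm:k3}. If $E$ is exceptional, then $E|_{\cY}$ has a spherical special fibre. If $(E,F)$ is an exceptional pair, then restriction gives an isomorphism
\[
\RHom(E,F)\xrightarrow{\ \sim\ }\RHom(E|_{\cY},F|_{\cY}).
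\]
\end{lemma}

\begin{proof}
Choose $Y\subset X$ as in Proposition~\ref{prop:nl}. Since $H^1(X,\OO(1))=0$, its equation lifts and defines a divisor $\cY$, smooth over $R$. Every line bundle on $X$ extends to $\cX$, because $H^2(\OO_X)=0$. Hence, for each $L\in\Pic(Y)$, some power $L^r$ with $r>0$ extends to $\cY$.

Suppose that $L$ has been lifted modulo $t^n$. The $r$-th power of the lift is the unique lift of $L^r$, so it extends to the next order. The obstruction for $L$ is therefore killed by $r$. It lies in the complex vector space $H^2(\OO_Y)$, so it vanishes. Thus $L$ extends to $\cY$.

The sequence $0\to\omega_{\cX/R}\to\OO_{\cX}\to\OO_{\cY}\to0$ and relative Serre duality give a triangle
\[
\RHom(F,E)^\vee[-3]\longrightarrow\RHom(E,F)\longrightarrow\RHom(E|_{\cY},F|_{\cY}).
\]
Both remaining assertions follow from it.
\end{proof}

We fix such a divisor $\cY$, with special fibre $Y$.

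\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Any two points of $B$ are joined by a chain of images of smooth connected curves. We may therefore assume that $B$ is such a curve. Only the case $i<j$ needs proof. At each point of $B$, pass to the completed local ring. By Lemma~\ref{lem:restrict} and Theorem~\ref{thm:k3}(2), the modules $\Ext^q(E_i,E_j)$ over that ring are free. Hence the relative Ext sheaves are locally free on $B$ and commute with restriction to the fibres.
\end{proof}

\subsection{Limits of vector bundles}

\begin{lemma}\label{lem:points}
Let $E$ be a vector bundle on $X$, and let $C\in\Db(X)$ be rigid. If $C$ and $E$ are isomorphic outside a finite set, then $C\simeq E$.
\end{lemma}

\begin{proof}
Call a point \emph{singular} for a perfect complex if the complex is not a vector bundle in degree zero near that point. Let $Z$ be the singular set of $C$. By Hartogs' theorem, the given isomorphism extends over $X\setminus Z$. It suffices to show that $Z$ is empty. Suppose that $p\in Z$. We construct a deformation of $C$ in which $p$ moves.

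Choose an affine neighbourhood $U$ of $p$ with $U\cap Z=\{p\}$, a trivialization $E|_U\simeq\OO_U^r$, and an \'etale map $g\colon U\to\mathbb A^3$ with $g^{-1}(0)=\{p\}$. Then $C$ is trivialized on $U\setminus\{p\}$. By Nisnevich descent for perfect complexes, there is a perfect complex $D$ on $\mathbb A^3$, trivialized away from the origin, such that $g^*D\simeq C|_U$ compatibly with the trivializations. Let $C^\flat$ be the complex on $X$ obtained by gluing $C|_{X\setminus\{p\}}$ to $\OO_U^r$.

Define
\[
\mu\colon U\times U\longrightarrow\mathbb A^3,\qquad\mu(x,u)=g(x)-g(u).
\]
Since $g$ is \'etale and separated, $\mu^{-1}(0)$ is the disjoint union of the diagonal $\Delta$ and a closed subset $\Delta'$. The open sets
\[
(U\times U)\setminus\Delta'\qquad\text{and}\qquad(X\times U)\setminus\Delta
\]
cover $X\times U$. Take $\mu^*D$ on the first and the pullback of $C^\flat$ on the second. Both are trivialized on the intersection, so they glue to a perfect complex $\mathcal C$ on $X\times U$. Its fibre over $u=p$ is $C$, and it is singular along $\Delta$.

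Choose a nonconstant arc $\Spec R\to U$ through $p$. By Lemma~\ref{lem:lift}(2), the pullback of $\mathcal C$ to $X\times\Spec R$ is isomorphic to the pullback of $C$. Its singular set is therefore $Z\times\Spec R$. But that set must contain the graph of the arc, a contradiction.
\end{proof}

\begin{proposition}\label{prop:bundle}
Let $E$ be an exceptional vector bundle on $\cX$, and let $E'\in\Perf(\cX)$ be exceptional. If $E_K\simeq E'_K$, then $E\simeq E'$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:k3}(3), we have $E|_{\cY}\simeq E'|_{\cY}$. The singular set $Z$ of $E'$ therefore misses $Y$. It also misses the generic fibre, so it is a closed subset of $X$ disjoint from an ample divisor. Hence $Z$ is finite.

Put $V=\cX\setminus Z$. After multiplying by a power of $t$, the isomorphism $E_K\to E'_K$ extends to a morphism of vector bundles $\beta\colon E|_V\to E'|_V$ whose restriction $\beta_0$ to $X\setminus Z$ is nonzero. Let $a\geq0$ be the order of vanishing of $\beta_0$ along $Y$. Its leading term is a nonzero morphism
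\[
E|_Y\longrightarrow E'|_Y(-a)\simeq E|_Y(-a).
\]
If $a>0$, compose it with a nonzero section of $\OO_Y(a)$. The result is a nonzero endomorphism of $E|_Y$ that vanishes somewhere. This is impossible, because $E|_Y$ is spherical. Thus $a=0$, and $\beta_0|_Y$ is an isomorphism.

The zero locus of $\det\beta$ is a divisor in $V$ properly contained in the irreducible divisor $X\setminus Z$, so it is empty. Hence $E_0$ and $E'_0$ are isomorphic outside $Z$. Lemma~\ref{lem:points} gives $E_0\simeq E'_0$, and Lemma~\ref{lem:lift}(2) gives $E\simeq E'$.
\end{proof}

\subsection{Limits of full collections}

\begin{proposition}\label{prop:full}
Let $(E_1,\ldots,E_m)$ and $(E'_1,\ldots,E'_m)$ be exceptional collections on $\cX$ with $E_{i,K}\simeq E'_{i,K}$ for all $i$. If the first collection is full on $X$, then $E_i\simeq E'_i$ for all $i$.
\end{proposition}

\begin{proof}
We first construct a functor taking one collection to the other. We work with $R$-linear dg enhancements and homotopy fibre products. Set
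\[
\mathcal P=\Perf(\cY)\times_{\Perf(\cY_K)}\Perf(\cX_K),
\]
and let $\rho\colon\Perf(\cX)\to\mathcal P$ be the restriction functor. For $i<j$, Lemma~\ref{lem:restrict} and its base change to $K$ show that
\begin{equation}\label{eq:forward}
\RHom(E_i,E_j)\xrightarrow{\ \sim\ }\RHom_{\mathcal P}(\rho E_i,\rho E_j).
\end{equation}
The same holds for the $E'_i$.

By Theorem~\ref{thm:k3}(3), there are isomorphisms $E_i|_{\cY}\simeq E'_i|_{\cY}$. The space of morphisms between these objects on $\cY_K$ is one-dimensional. We can therefore rescale the isomorphisms $E_{i,K}\simeq E'_{i,K}$ so that the two choices agree on $\cY_K$. This gives isomorphisms $\rho E_i\simeq\rho E'_i$, and hence objects $\mathbf E_i$ of
\[
\mathcal T=\Perf(\cX)\times_{\mathcal P}\Perf(\cX).
\]

Let $\mathcal A$ be the directed dg category with objects $1,\ldots,m$ and morphism complexes
\[
\mathcal A(i,j)=
\begin{cases}
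\RHom_{\mathcal T}(\mathbf E_i,\mathbf E_j),&i<j,\\
R,&i=j,\\
0,&i>j.
\end{cases}
\]
The natural functor $\mathcal A\to\mathcal T$ extends to $\Perf(\mathcal A)$. Composing with the two projections gives functors
\[
\Psi,\Psi'\colon\Perf(\mathcal A)\longrightarrow\Perf(\cX),\qquad\rho\Psi\simeq\rho\Psi'.
\]
Both are fully faithful. Indeed, on the pair of generators $(i,j)$ this follows from \eqref{eq:forward} when $i<j$, and from exceptionality when $i\geq j$. An object orthogonal to all $E_i$ has zero special fibre and hence is zero. Thus $\Psi$ is an equivalence. We obtain a fully faithful $R$-linear functor $\Phi=\Psi'\Psi^{-1}$ with
\[
\Phi(E_i)\simeq E'_i,\qquad\rho\simeq\rho\Phi.
\]
The second isomorphism gives natural isomorphisms
\[
\alpha_F\colon F|_{\cY}\to\Phi(F)|_{\cY},\qquad\beta_F\colon F_K\to\Phi(F)_K,
\]
which agree on $\cY_K$.

Now let $L=\OO(n)$. It is exceptional, so $\Phi(L)$ is exceptional as well. By Proposition~\ref{prop:bundle}, there is an isomorphism $\Phi(L)\simeq L$. Under it, $\beta_L$ is a scalar in $K^\times$ and $\alpha_L$ is a scalar in $R^\times$. The two scalars are equal, so $\beta_L$ extends to an isomorphism $L\to\Phi(L)$. These extensions are natural for morphisms between the bundles $\OO(n)$, because the Hom modules are torsion-free and naturality holds over $K$.

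The bundles $\OO(n)$ generate $\Perf(\cX)$, so $\Phi$ is an equivalence. Its base change is an autoequivalence $\Phi_0$ of $\Db(X)$. Since $H^1(X,\OO(n))=0$ for every $n$, all morphisms between the bundles $\OO_X(n)$ lift to $\cX$. Hence $\Phi_0$ is isomorphic to the identity on the full subcategory formed by the ample sequence $\{\OO_X(n)\}$. By \cite[Proposition~2.16]{Orl}, an autoequivalence with this property is isomorphic to the identity. Therefore $E'_{i,0}\simeq\Phi_0(E_{i,0})\simeq E_{i,0}$, and Lemma~\ref{lem:lift}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
A double quadric has $h^{1,2}\neq0$, so it has no full exceptional collection. Thus no fibre is a double quadric in either case. As before, we may assume that $B$ is a smooth connected curve.

Apply Lemma~\ref{lem:lift}(2) over the local ring of a point where the collections agree. It shows that they agree over the generic point of $B$. At any other point, pass to the completed local ring. Proposition~\ref{prop:full} gives the conclusion in case (1), and Proposition~\ref{prop:bundle} gives it in case (2).
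\end{proof}

\begin{remark}
Theorem~\ref{thm:ext} needs semiorthogonality on every fibre, even for line bundles. The bundle $\OO(1,-2)$ is acyclic on a divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$. Such divisors specialize to double covers of the flag threefold $W$ branched along an anticanonical divisor. On the double cover, the cohomology of $\OO(1,-2)$ is
\[
H^*(W,\OO(1,-2))\oplus H^*(W,\OO(0,-3))\simeq\C[-1]\oplus\C[-2].
\]
Ampleness of $-K_X$ is needed too, as one sees by multiplying the example in the introduction by $\PP^1$.
\end{remark}

\begin{remark}
Our method does not extend to double quadrics. A general anticanonical divisor of a double quadric is a double cover of $\PP^1\times\PP^1$, and the classes of the two rulings do not deform to a general quartic surface. Theorem~\ref{thm:k3}(2) fails for this degeneration. Indeed, the kernel $M$ of $H^0(\OO(1))\otimes\OO\to\OO(1)$ is spherical, and $H^1(M(1))$ is the cokernel of $H^0(\OO(1))^{\otimes2}\to H^0(\OO(2))$. This cokernel vanishes on a quartic surface and is nonzero on the double cover. We do not know whether Theorem~\ref{thm:ext} holds at such fibres.
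\end{remark}

\begin{thebibliography}{99}

\bibitem{BOR} P.~Belmans, S.~Okawa and A.~T.~Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Problems} P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry and S.~Schreieder, \emph{Open problems in algebraic geometry arising from AI-assisted exploration}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{HMS} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. \textbf{144} (2008), 134--162.

\bibitem{HT} D.~Huybrechts and R.~P.~Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. \textbf{346} (2010), 545--569.

\bibitem{IP} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

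\bibitem{Kea} A.~Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. \textbf{7} (2014), 436--474.

\bibitem{Kel} B.~Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol.~II, Eur. Math. Soc., 2006, 151--190.

\bibitem{KO} S.~A.~Kuleshov and D.~O.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 479--513.

\bibitem{Muk} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987, 341--413.

\bibitem{Nor} A.~Nordskova, \emph{Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits}, arXiv:2607.25391.

\bibitem{OU} S.~Okawa and H.~Uehara, \emph{Exceptional sheaves on the Hirzebruch surface $\mathbb F_2$}, Int. Math. Res. Not. (2015), 12781--12803.

\bibitem{Orl} D.~O.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

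\bibitem{Pol} A.~Polishchuk, \emph{Simple helices on Fano threefolds}, Canad. Math. Bull. \textbf{54} (2011), 520--526.

\bibitem{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\end{thebibliography}

\end{document}
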